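# A test-function proof of the El Soufi–Kiwan theorem on rotating obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Soufi and Kiwan proved that the first Dirichlet eigenvalue of a plane domain with a concentric obstacle, both dihedrally symmetric with monotone profiles, is largest exactly in the "ON" position and smallest exactly in the "OFF" position. We give a one-page proof. It uses one test function and the fact that real-analytic functions on a connected open set have no zero divisors. It needs no shape derivative, no maximum principle and no smoothness of the boundary.

## 1. The theorem and its background

Fix $n\ge2$ and use polar coordinates $(r,\theta)$. A *profile* is a positive, continuous, even, $2\pi/n$-periodic function $p(\theta)$ that is nonincreasing on $[0,\pi/n]$. Write $p_a(\theta)=p(\theta-a)$. Let $f,g$ be profiles with $\max f<\min g$, and put
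$$D=\{r<g(\theta)\},\qquad B_t=\{r<f_t(\theta)\},\qquad \Omega_t=D\setminus\overline{B_t}=\{f_t<r<g\}.$$
Up to a rotation of coordinates, these are the symmetry, monotonicity and free-rotation hypotheses as formulated in [EK, §2]. We omit the additional hypothesis $f\in C^2$ made there.

Let $\lambda(t)$ be the first Dirichlet eigenvalue of $\Omega_t$. By symmetry, $\lambda$ is even and $2\pi/n$-periodic. It is constant if $D$ or $B_0$ is a disk, so we assume that **$f$ and $g$ are nonconstant**. At $t=0$ (ON), the outer vertices of the obstacle face the outer vertices of $D$. At $t=\pi/n$ (OFF), they face the inner vertices of $D$.

**Theorem 1.** *If $0\le s<t\le\pi/n$, then $\lambda(t)<\lambda(s)$. Hence, modulo $2\pi/n$, the eigenvalue is maximal exactly in the ON position and minimal exactly in the OFF position.*

This contains the main theorem of El Soufi and Kiwan [EK, Theorem 1]. They deduce it from a statement about $\lambda'$ [EK, Theorem 2]. Our proof does not pass through that statement, but we recover it too, again without smoothness.

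**Theorem 2.** *The function $\lambda$ is differentiable, $\lambda'<0$ on $(0,\pi/n)$, and the critical points of $\lambda$ are exactly the multiples of $\pi/n$.*

### Previous work

The proof in [EK], for $f\in C^2$, is the only one I know for general profiles. It uses:

- differentiability of $\lambda$ and Hadamard's formula;
- a computation of the normal velocity of the boundary;
- a four-case reflection lemma;
- a nodal-domain argument comparing the eigenfunction with its reflection;
- Hopf's boundary lemma.

Aithal and Raut [AR] treated concentric regular polygons. Chorwadwala and Roy [CR] and Chorwadwala and Ghosh [CG] treated an off-centre dihedral obstacle in a disk, also by shape derivatives and reflection.

Anoop and Ashok Kumar [AA] obtained strict monotonicity under rotations by expressing a rotation of the obstacle as a *polarization*, or two-point rearrangement (see [BS]). They use a strong comparison principle for strictness. Their theorem concerns Lipschitz domains with foliated Schwarz symmetry. This corresponds to $n=1$ and does not cover the domains above.

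### What is new

We borrow the polarization idea of [AA], with $n$ alternate sectors in place of a half-plane. A polarization on four quadrants appears, for another purpose, in [GG]. Strictness then follows from the factorization (3) below. This use of analyticity is in the spirit of Lopes's reflection method [L].

The resulting proof of Theorem 1 replaces the four-case lemma by one trigonometric identity and removes the other four ingredients listed above. It invokes no rearrangement theorem. The same factorization, differentiated, proves Theorem 2. Both theorems are thereby extended from $C^2$ obstacles to all continuous profiles.

### Standard facts

A *ring* is a set $\Omega=\{a(\theta)<r<b(\theta)\}$, where $a,b$ are positive continuous functions on the circle with $\max a<\min b$. Rings are open and connected. Functions on them are extended by zero. Besides the elementary calculus of $H^1$ functions, we use three facts.

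**(A)** $H^1_0(\Omega)$ consists of the functions in $H^1(\mathbb R^2)$ that vanish a.e. outside $\Omega$. (Split such a function by a radial cutoff and dilate the two pieces slightly, so that their supports lie in $\Omega$.)

**(B)** The first eigenvalue is the minimum of $\int|\nabla w|^2/\int w^2$ on $H^1_0(\Omega)\setminus\{0\}$. The minimizers are the multiples of one $L^2$-normalized eigenfunction, the *ground state*. It is positive and real-analytic in $\Omega$.

**(C)** For a.e. $\theta$, the ground state tends to $0$ at both ends of the segment $a(\theta)<r<b(\theta)$. (An $H^1(\mathbb R^2)$ function is continuous along almost every ray, away from the origin.)

## 2. Proof of Theorem 1

Let $m=(s+t)/2\in(0,\pi/n)$. Let $\sigma$ be the reflection $\theta\mapsto2m-\theta$, and write $w^*=w\circ\sigma$. Thus $f_s^*=f_t$ and $g^*=g_{2m}$. The reflection interchanges the two sets
$$H^\pm=\{\pm\sin n(m-\theta)>0\},$$
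each a union of $n$ sectors.

**Step 1: the geometry.** A profile is a nondecreasing function of $\cos n\theta$. Whenever $a+b=2m$,
$$\cos n(\theta-a)-\cos n(\theta-b)=2\sin\frac{n(b-a)}2\,\sin n(m-\theta).$$
Taking $(a,b)=(s,t)$ and $(a,b)=(0,2m)$ gives
$$f_t\le f_s\quad\text{and}\quad g^*\le g\qquad\text{on }H^+.\tag{1}$$
Modulo $2\pi/n$, a nonconstant profile attains its maximum on a single proper arc (possibly a point), so no nontrivial shift preserves it. Hence $f_t\not\equiv f_s$ and $g^*\not\equiv g$. Since $\sigma$ swaps the members of each pair, each inequality in (1) is strict on some interval of angles.

**Step 2: the test function.** Let $u$ be the ground state of $\Omega_s=\{f_s<r<g\}$. Then $u^*$ is the ground state of $\{f_t<r<g^*\}$. Define
$$v=\max(u,u^*)\ \text{ on }H^+,\qquad v=\min(u,u^*)\ \text{ on }H^-.$$
By uniqueness, $u$ is $2\pi/n$-periodic in $\theta$. So $u$ and $u^*$ have the same trace on the rays $\theta=m+k\pi/n$ that separate the sectors, and $v\in H^1(\mathbb R^2)$.

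The function $v$ vanishes outside $\Omega_t=\{f_t<r<g\}$. On $H^+$, both $u$ and $u^*$ do so, by (1). On $H^-$, $v>0$ requires both $u^*>0$ and $u>0$, hence both $r>f_t$ and $r<g$. By (A), $v\in H^1_0(\Omega_t)$.

For $x\in H^+$, the values $v(x),v^*(x)$ are $u(x),u^*(x)$ in some order, and the same holds a.e. for the gradients. Integrating over $H^+$ gives
$$\int v^2=\int u^2=1,\qquad\int|\nabla v|^2=\int|\nabla u|^2=\lambda(s).\tag{2}$$
Therefore $\lambda(t)\le\lambda(s)$.

**Step 3: strictness.** Suppose $\lambda(t)=\lambda(s)$. By (B), $v$ is the ground state of $\Omega_t$, so it is positive and analytic there. By construction,
$$(v-u)(v-u^*)=0.\tag{3}$$
Both factors are analytic on the ring $\{\max(f_s,f_t)<r<\min(g,g^*)\}$, so one of them vanishes identically on that ring. By Step 1 and (C), both cases are impossible:

- If $v\equiv u$, let $r\downarrow f_s(\theta)$ along a generic ray on which $f_t<f_s$. Then $u\to0$, but the limit point lies in $\Omega_t$, where $v>0$.
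- If $v\equiv u^*$, let $r\uparrow g^*(\theta)$ along a generic ray on which $g^*<g$. Then $u^*\to0$, but the limit point again lies in $\Omega_t$.

Hence $\lambda(t)<\lambda(s)$. ∎

## 3. Complement: the sign of the derivative

The proof of the main theorem is complete, and we turn to Theorem 2. Once $\lambda$ is known to be differentiable, evenness and periodicity give $\lambda'(k\pi/n)=0$, and Theorem 1 gives $\lambda'\le0$ on $(0,\pi/n)$. It remains to exclude $\lambda'(m)=0$ for $m\in(0,\pi/n)$.

Write $u_t$ for the ground state of $\Omega_t$, put $u=u_m$, and define $\sigma$ and $H^\pm$ from $m$ as before. The second ray argument in Step 3 shows that
$$u\not\equiv u^*\quad\text{on the ring }U=\{f_m<r<\min(g,g^*)\}.\tag{4}$$

### 3.1. Smooth obstacles

If $f\in C^2$, the classical tools used in [EK] now finish the proof in a few lines. Step 2 remains valid for $s=t=m$ and gives $v=u$ by (B). That is, $u\ge u^*$ on $H^+$. So $u-u^*$ is nonnegative and superharmonic in $U\cap H^+$, and vanishes on $\partial B_m$. By (4) and analyticity, it vanishes identically on no component. Hopf's lemma gives $|\nabla u|>|\nabla u^*|$ on $\partial B_m\cap H^+$. Since $f_m'\ge0$ and $f_m'\not\equiv0$ there, Hadamard's formula yields
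$$\lambda'(m)=-\int_{\partial B_m}|\nabla u|^2f_mf_m'\,d\theta=-\int_{\partial B_m\cap H^+}\big(|\nabla u|^2-|\nabla u^*|^2\big)f_mf_m'\,d\theta<0 .$$

### 3.2. Arbitrary profiles

The following argument uses neither Hopf's lemma nor Hadamard's formula. The idea is to differentiate (3).

**Dependence on $t$.** Fix $\max f<R<R'<\min g$ and a smooth function $\chi(r)$ equal to $1$ for $r\le R$ and to $0$ for $r\ge R'$. The area-preserving twist $\Phi_h(r,\theta)=(r,\theta+h\chi(r))$ maps $\Omega_m$ onto $\Omega_{m+h}$. It pulls the Dirichlet integral back to
$$\int_{\Omega_m}\Big((\partial_rw-h\chi'\,\partial_\theta w)^2+r^{-2}(\partial_\theta w)^2\Big)\,dx .$$
These are coercive forms on the fixed space $H^1_0(\Omega_m)$, polynomial in $h$. For such a family, the Rellich–Kato theorem [K, Ch. VII, §4] says that a simple eigenvalue and its normalized eigenfunction depend analytically on $h$. The eigenvalue also stays at distance at least some $\gamma>0$ from the rest of the spectrum for small $h$.

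This applies at every real $m$, so $\lambda$ is analytic on $\mathbb R$. Let $z\in H^1_0(\Omega_m)$ be the derivative of $u_{m+h}\circ\Phi_h$ at $h=0$. Undoing the twist shows that $t\mapsto u_t\in L^2(\mathbb R^2)$ is differentiable at $m$, with derivative
$$\dot u=z-\chi\,\partial_\theta u .$$

Now suppose that $\lambda'(m)=0$ for some $m\in(0,\pi/n)$. Differentiating the eigenvalue equation in the sense of distributions gives $-\Delta\dot u=\lambda(m)\dot u$ in $\Omega_m$. So $\dot u$ is analytic there.

**First, $\dot u=0$.** Take $s=m-h$ and $t=m+h$, and let $v$ be the test function built from $u_s$ in Step 2. Taylor's formula gives $\lambda(s)-\lambda(t)=O(h^3)$. Put $c=\int vu_t\in[0,1]$. By (2) and the spectral gap, $\lambda(s)\ge\lambda(t)+\gamma(1-c^2)$. Hence
$$\|v-u_t\|_2^2=2(1-c)\le2(1-c^2)=O(h^3).$$
It follows that $(v-u_s)/(2h)\to\dot u$ and $v-u_s^*\to u-u^*$ in $L^2$ as $h\downarrow0$. Dividing the identity $(v-u_s)(v-u_s^*)=0$ by $2h$ and passing to the limit gives
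$$\dot u\,(u-u^*)=0 .$$
By (4) and analyticity, $\dot u$ vanishes on $U$, and therefore on $\Omega_m$. Thus $\chi\,\partial_\theta u=z\in H^1_0(\Omega_m)$.

**Second, this is impossible for nonconstant $f$.** Choose $C>0$ with $\partial_\theta u<Cu$ on the circle $r=R$. In the ring $V=\{f_m<r<R\}$, the function $\partial_\theta u-Cu=z-Cu$ solves $-\Delta w=\lambda(m)w$. Its positive part $\psi$ vanishes near $r=R$, so $\psi\in H^1_0(V)$ by (A). Testing the equation with $\psi$ gives
$$\int|\nabla\psi|^2=\lambda(m)\int\psi^2.$$
By (B), $\psi$ extended by zero is a multiple of $u$. It vanishes for $r>R$, so $\psi=0$. Hence $\partial_\theta\log u\le C$ in $V$.

Choose $\theta\in(m,m+\pi/n)$ at which (C) holds and $f_m(\theta)>\min f=f_m(m+\pi/n)$. For $f_m(\theta)<r<R$, the arc of radius $r$ from $\theta$ to $m+\pi/n$ lies in $V$. Integrating along it gives
$$u(r,m+\pi/n)\le e^{C\pi/n}\,u(r,\theta).$$
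As $r\downarrow f_m(\theta)$, the right side tends to $0$ and the left side has a positive limit. This contradiction proves Theorem 2. ∎
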